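\documentclass[12pt,leqno]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}

\title{A short proof of Imai's formula for the ramification breaks of
unitriangular extensions of local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Imai expressed upper ramification breaks of a $UT_n(\mathbb{F}_p)$-extension of
a local field of characteristic $p$ through a matrix built from a defining
equation $\Theta^{(p)}A=\Theta$. We give a short proof of this theorem, under
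slightly weaker conditions on its parameters. A Taylor expansion of the equation
shows that the breaks are the pole orders of the entries of
$\Theta^{(p)}(\partial A)\Theta^{-1}$, and Imai's matrix is a conjugate of a
specialization of that expansion.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $K=k((t^{-1}))$, where $k$ is an algebraically closed field of
characteristic $p>0$. If $a\in k[t]$ has degree prime to $p$, the extension
$x^p+a=x$ of $K$ has its only ramification break at $\deg a$. The corresponding
formula for cyclic $p$-extensions, in terms of Witt vectors, is due to Kanesaka
and Sekiguchi \cite{KS}.

Fewer formulas are known for non-abelian groups. Abrashkin \cite{Ab1} described
the ramification filtration modulo $p$-th commutators, Imai \cite{Im1} treated a
family of groups of maximal class, and Elder \cite{El} treated the groups of
order $p^3$. In \cite{Im2}, Imai considered an extension $L/K$ whose group is
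the unitriangular group $UT_n(\mathbb{F}_p)$, given by a matrix equation
$\Theta^{(p)}A=\Theta$. Let $r_{i,j}$ be the largest upper break of the
subextension generated by the block of $\Theta$ with indices $i,\dots,j$. From
$A$ alone she constructed a matrix $S_R$ and its first-order part $S_R^{[1]}$,
over an auxiliary extension $K_R/K$ of degree $q$. Her main theorem
\cite[Theorem 6.3]{Im2} states that
\begin{equation}\label{eq:main}
v_{K_R}(s_{R,i,j})=v_{K_R}\bigl(s^{[1]}_{R,i,j}\bigr)=-qr_{i,j}+R
\end{equation}
when $j-i\leq p+1$ and $q$ and $R$ exceed explicit bounds.

We reprove this as Theorem \ref{thm:main}, with somewhat smaller bounds on $q$
and $R$. On the way we obtain a formula with no auxiliary parameters: if
$\partial=t\,d/dt$ and $j-i\leq p+1$, then
\begin{equation}\label{eq:intro}
r_{i,j}=-v_K(c_{i,j}),\qquad\text{where}\quad
C=\Theta^{(p)}(\partial A)\Theta^{-1}.
\end{equation}

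The proof occupies four sections.

In Section \ref{sec:taylor}, we show that the largest break of a Galois
$p$-extension is the growth rate of the coefficients in the Taylor expansion
$t\mapsto t(1+X)$.

In Section \ref{sec:matrices}, we bound the entries of $\Theta$ and $C$ by the
degrees of the entries of $A$. The restriction $j-i\leq p+1$, which we do not
remove, comes only from Lemma \ref{lem:partition}.

In Section \ref{sec:breaks}, we expand the defining equation and show that its
linear term $CX$ dominates. This gives \eqref{eq:intro}.

In Section \ref{sec:SR}, we deduce \eqref{eq:main} by substituting an element of
$K_R$ for $X$.

Several ingredients come from earlier work. Section \ref{sec:matrices} follows
\cite{Im2}: Lemma \ref{lem:strict} is her Corollary 4.4, the weights $\mu_{i,j}$
are hers, and Lemma \ref{lem:partition} condenses the partition and pigeonhole
argument of her Lemmas 5.7--5.9, 6.1 and 6.2. The idea of reading breaks from a
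connection is Abrashkin's \cite[Theorem 1.1 and Corollary 1.2]{Ab2}, and $C$
plays the role of his differential forms. His result rests on nilpotent
Artin--Schreier theory and needs nilpotency class less than $p$, which here
means $n\leq p$. Lemma \ref{lem:radius} is a version of the known description of
the largest break by the splitting of a covering of a disc \cite{De,AS}; see
\cite{Ke} for the $p$-adic analogue. Its proof uses the ramification series, as
in \cite{Lu}. All these lemmas are proved below, and the only ramification
theory we quote is three facts from \cite{Se}.

The simplification comes from keeping $X$ a variable, so that we can
differentiate with respect to it. The proof in \cite{Im2} computes the
ramification of composita with the non-Galois extension $K_R/K$, approximates a
further matrix $D_R$ by $S_R$ using two valuations on matrices, proves
\eqref{eq:main} for $R$ in a bounded range, and then extends it to larger $R$.
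None of these steps is needed here.

\section{Ramification Numbers and Taylor Expansions}\label{sec:taylor}

Let $K=k((t^{-1}))$ be as above. We write $v=v_K$ for the valuation on a
separable closure $K_{sep}$ with $v(t)=-1$. For a Galois extension $M/K$ of
$p$-power degree, let $r(M)$ be its largest upper ramification break, and put
$r(K)=0$.

Suppose that $e=[M:K]>1$. Let $G=\Gal(M/K)$, choose a uniformizer $\pi$ of $M$,
and put $y_\sigma=\sigma(\pi)/\pi-1$ for $\sigma\in G$. The extension is totally
wildly ramified, so $G=G_1$ and $v(y_\sigma)>0$. We use the following facts from
\cite[Chapter IV]{Se}.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} (\S3, Lemma 3.) The Herbrand function of $M/K$ is
$\varphi(x)=\sum_{\sigma\in G}\min(v(y_\sigma),x/e)$. Its value at the largest
lower break is therefore
\[
r(M)=\max_{\sigma\neq1}v(y_\sigma)+\sum_{\sigma\neq1}v(y_\sigma)
\in\tfrac1e\mathbb{Z}_{>0}.
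\]
\item\label{R2} (\S3, Proposition 14.) The upper numbering is compatible with
quotients. In particular, $r(MM')=\max(r(M),r(M'))$.
\item\label{R3} (\S2, Proposition 10.) We have $[G_a,G_b]\subset G_{a+b+1}$ for
$a,b\geq1$. In particular, the last non-trivial ramification group is central.
\end{enumerate}

\begin{definition}
Let $\tau:K\to K[[X]]$ be the ring homomorphism $x(t)\mapsto x(t(1+X))$. By
Hensel's lemma, for each finite separable $M/K$ it extends uniquely to a ring
homomorphism $\tau:M\to M[[X]]$ with $\tau(x)\equiv x\pmod X$. For $\rho\geq0$
and $f=\sum_\nu f_\nu X^\nu\in M[[X]]$, put
\[
w_\rho(f)=\inf_{\nu\geq0}\,\bigl(v(f_\nu)+\nu\rho\bigr).
\]
We call $f$ \emph{$\rho$-bounded} if $w_\rho(f)>-\infty$.
\end{definition}

The number $w_\rho(f)$ is non-decreasing in $\rho$. The $\rho$-bounded series
form a ring, on which $w_\rho(f+g)\geq\min(w_\rho(f),w_\rho(g))$,
$w_\rho(fg)\geq w_\rho(f)+w_\rho(g)$ and $w_\rho(f^p)=pw_\rho(f)$.

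\begin{lemma}\label{lem:radius}
Let $M/K$ be a Galois extension of $p$-power degree, and let $r=r(M)$.
\begin{enumerate}[label=(\roman*)]
\item\label{rad1} We have $w_r(\tau(x))\geq v(x)$ for all $x\in M$.
\item\label{rad2} If $\rho\geq0$ and $\tau(x)$ is $\rho$-bounded for all
$x\in M$, then $\rho\geq r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $M=K$ is clear from the definition of $\tau$, so let $e=[M:K]>1$.
Define $\tau_\pi:M=k((\pi))\to M[[Y]]$ by $x(\pi)\mapsto x(\pi(1+Y))$. Every
coefficient of $\tau_\pi(x)$ has valuation at least $v(x)$. Thus
$\tau_\pi(t)=t(1+H)$ with $H\in Y\mathcal{O}_M[[Y]]$. Modulo $\pi$ we have
$H\equiv(1+Y)^{-e}-1=-Y^e+\cdots$. Also $H(y_\sigma)=\sigma(t)/t-1=0$ for each
of the $e$ distinct elements $y_\sigma$. Weierstrass preparation gives
$H=E(Y)\prod_\sigma(Y-y_\sigma)$ with $E\in\mathcal{O}_M[[Y]]^\times$.

Let $b$ be an element of largest valuation among the $y_\sigma\neq0$, and put
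$\beta=bH'(0)$. Then $v(\beta)=r$ by \ref{R1}. The series
\[
\frac{H(bY)}{\beta}
=Y\,\frac{E(bY)}{E(0)}\prod_{\sigma\neq1}\Bigl(1-\frac{b}{y_\sigma}Y\Bigr)
\]
lies in $Y+Y^2\mathcal{O}_M[[Y]]$, and its reduction modulo $\pi$ is a
polynomial of degree at least $2$. Its compositional inverse $g_0$ therefore has
coefficients in $\mathcal{O}_M$. Infinitely many of them are units, because a
polynomial of degree at least $2$ has no polynomial inverse. Hence the inverse
$g(X)=b\,g_0(X/\beta)$ of $H$ satisfies
\[
w_r(g)=v(b)>0,\qquad w_\rho(g)=-\infty\quad(\rho<r).
\]

The homomorphism $x\mapsto\tau_\pi(x)|_{Y=g(X)}$ is the identity modulo $X$, and
it sends $x(t)\in K$ to $x(t(1+X))$. By uniqueness, it is $\tau$. Now \ref{rad1}
follows from $w_r(g)\geq0$, and \ref{rad2} follows from $\tau(\pi)=\pi(1+g)$.
\end{proof}

\section{Unitriangular Extensions and the Valuations of Their Matrices}
\label{sec:matrices}

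For a matrix $B$, we write $b_{l,m}$ for its entries and $B^{(p^e)}$ for the
matrix of their $p^e$-th powers. Other maps also act on matrices entrywise.

From now on we fix the data of Imai's theorem. These are a Galois extension
$L/K$ with group isomorphic to $UT_n(\mathbb{F}_p)$, $n\geq2$, and matrices
$A\in UT_n(K)$ and $\Theta\in UT_n(L)$ such that:
\begin{enumerate}[label=(\alph*)]
\item\label{reduced} each $a_{l,m}$ with $l<m$ is a polynomial in $t$ in which
only exponents prime to $p$ occur;
\item\label{equation} $\Theta^{(p)}A=\Theta$, and the entries of $\Theta$
generate $L$ over $K$.
\end{enumerate}

An \emph{interval} is a pair $(i,j)$ with $1\leq i<j\leq n$. Its
\emph{subintervals} are the pairs $(l,m)$ with $i\leq l<m\leq j$. Let $L_{i,j}$
be generated over $K$ by the $\theta_{l,m}$ for these $(l,m)$, let $L_{i,i}=K$,
and put
\[
L'_{i,j}=L_{i,j-1}L_{i+1,j},\qquad
r_{i,j}=r(L_{i,j}),\qquad r'_{i,j}=r(L'_{i,j}).
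\]
These fields are Galois over $K$, as the next proof shows. By \ref{R2},
$r'_{i,j}$ is the maximum of $r_{l,m}$ over the proper subintervals of $(i,j)$,
and it is $0$ if $j-i=1$.

\begin{lemma}\label{lem:strict}
For every interval $(i,j)$, we have $r_{i,j}-r'_{i,j}\geq[L:K]^{-1}$.
\end{lemma}

\begin{proof}
For $\sigma\in\Gal(L/K)$, the matrix $\Theta\,\sigma(\Theta)^{-1}$ is fixed by
Frobenius. This defines an injective homomorphism
$\Gal(L/K)\to UT_n(\mathbb{F}_p)$, which is bijective by counting. Passing to
the block with indices $i,\dots,j$ shows that $L_{i,j}/K$ is Galois with group
$UT_{j-i+1}(\mathbb{F}_p)$. The center of this group changes only the corner
entry $\theta_{i,j}$ of the block, so it fixes $L'_{i,j}$. By \ref{R3}, so does
the last non-trivial ramification group. Thus $r'_{i,j}<r_{i,j}$ by \ref{R2}.
Both numbers lie in $[L:K]^{-1}\mathbb{Z}$ by \ref{R1}.
\end{proof}

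\begin{definition}
A \emph{partition} of $(i,j)$ is a sequence $i=\lambda_0<\dots<\lambda_d=j$, and
its \emph{parts} are the intervals $(\lambda_{h-1},\lambda_h)$. Let $\mu_{i,j}$
be the maximum of $-\sum_hv(a_{\lambda_{h-1},\lambda_h})$ over all partitions of
$(i,j)$. Put $\mu_{i,i}=0$ and $m_A=\max_{l<m}\bigl(-v(a_{l,m})/(m-l)\bigr)$.
\end{definition}

Since $L_{l,l+1}\neq K$, we have $a_{l,l+1}\neq0$. Hence $\mu_{i,j}$ is an
integer, and
\begin{equation}\label{eq:mu}
0<\mu_{i,j}\leq(j-i)m_A,\qquad
\mu_{i,l}+\mu_{l,j}\leq\mu_{i,j}\quad(i\leq l\leq j).
\end{equation}
So the upper triangular matrices $B$ over $L$ with $v(b_{l,m})\geq-\mu_{l,m}$
for all $l\leq m$ form a ring $\mathcal{A}$. Those for which all these
inequalities are strict form a two-sided ideal $\mathcal{N}$. A unitriangular
$B\in\mathcal{A}$ has its inverse $\sum_{h<n}(I-B)^h$ in $\mathcal{A}$.

Put $\partial=t\,d/dt$ and $C=\Theta^{(p)}(\partial A)\Theta^{-1}$. As
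$\partial A$ is strictly upper triangular, so is $C$, and the expression for
$c_{i,j}$ does not involve $\theta_{i,j}$. Thus $c_{i,j}\in L'_{i,j}$.

\begin{lemma}\label{lem:size}
The matrices $A$, $\partial A$, $\Theta^{(p)}$, $\Theta$ and $C$ belong to
$\mathcal{A}$, and $C\equiv A^{-1}\partial A\pmod{\mathcal{N}}$.
\end{lemma}

\begin{proof}
Clearly $A,\partial A\in\mathcal{A}$. From
$\theta_{i,j}-\theta_{i,j}^p=a_{i,j}+\sum_{i<l<j}\theta_{i,l}^pa_{l,j}$ we get
$pv(\theta_{i,j})\geq-\mu_{i,j}$ by induction on $j-i$. Hence
$\Theta^{(p)}\in\mathcal{A}$ and $\Theta\in I+\mathcal{N}$. It remains to note
that $C=\Theta(A^{-1}\partial A)\Theta^{-1}$.
\end{proof}

Call an interval $(l,m)$ \emph{sharp} if $v(c_{l,m})=-\mu_{l,m}$. Call a
partition of $(i,j)$ \emph{optimal} if the sum of $\mu_{l,m}$ over its parts is
$\mu_{i,j}$. The partition with one part is optimal.

\begin{lemma}\label{lem:partition}
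If $j-i\leq p+1$, then $(i,j)$ has an optimal partition into at most $p$ sharp
parts.
\end{lemma}

\begin{proof}
By \ref{reduced}, $v(\partial a_{l,m})=v(a_{l,m})$ for $l<m$. By Lemma
\ref{lem:size}, modulo elements of valuation greater than $-\mu_{l,m}$ we have
\begin{equation}\label{eq:cong}
\partial a_{l,m}\equiv c_{l,m}+\sum_{l<h<m}a_{l,h}c_{h,m}.
\end{equation}
Take an optimal partition with as many parts as possible. Each part $(l,m)$
satisfies $\mu_{l,h}+\mu_{h,m}<\mu_{l,m}$ for $l<h<m$. So
$v(a_{l,m})=-\mu_{l,m}$, and the sum in \eqref{eq:cong} can be dropped. Hence
every part is sharp.

We are done unless there are $p+1$ parts, all of length $1$. In that case
\eqref{eq:mu} forces $\mu_{l,m}=\sum_{l\leq h<m}\mu_{h,h+1}$ for every
subinterval $(l,m)$. If some subinterval of length at least $2$ is sharp, we
merge the parts it contains and are done. Otherwise \eqref{eq:cong} reads
$\partial a_{l,m}\equiv a_{l,m-1}c_{m-1,m}$, and induction on $m-l$ gives
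$v(a_{l,m})=-\mu_{l,m}$ for every subinterval. Then
$\mu_{i,m}-\mu_{i,l}=\mu_{l,m}$ is prime to $p$ by \ref{reduced}. So the $p+2$
integers $\mu_{i,i},\dots,\mu_{i,j}$ are distinct modulo $p$, which is
impossible.
\end{proof}

\section{Calculation of the Ramification Breaks}\label{sec:breaks}

We keep the notation of Section \ref{sec:matrices}, and define two matrices over
$L[[X]]$:
\[
U=\tau(\Theta)\Theta^{-1},\qquad
F=\Theta^{(p)}\bigl(\tau(A)-A\bigr)\Theta^{-1}=\sum_{\nu\geq1}F_\nu X^\nu.
\]
Write $f_{\nu,l,m}$ for the entries of $F_\nu$. Since $\tau(t^m)=t^m(1+X)^m$,
the sum is finite, $F_1=C$, and every $F_\nu$ lies in $\mathcal{A}$ by Lemma
\ref{lem:size}.

Applying $\tau$ to $\Theta=\Theta^{(p)}A$ gives
\begin{equation}\label{eq:frob}
U=U^{(p)}(I+F).
\end{equation}
As $U\equiv I\pmod X$, iteration yields the $X$-adically convergent product
$U=\cdots(I+F)^{(p^2)}(I+F)^{(p)}(I+F)$. In particular
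$U\equiv I+CX\pmod{X^2}$, and for any interval $(i,j)$ and $\rho\geq0$,
\begin{equation}\label{eq:FtoU}
w_\rho(f_{l,m})\geq0\ \text{ for all subintervals $(l,m)$ of $(i,j)$}
\quad\Longrightarrow\quad w_\rho(u_{i,j})\geq0.
\end{equation}
Finally, $(1+X)\frac{d}{dX}\tau(A)=\tau(\partial A)$ and $\tau(\Theta)=U\Theta$
give
\begin{equation}\label{eq:ode}
(1+X)\frac{dF}{dX}=\Theta^{(p)}\tau(\partial A)\Theta^{-1}
=\bigl(U^{(p)}\bigr)^{-1}\tau(C)\,U.
\end{equation}

\begin{proposition}\label{prop:key}
Let $(i,j)$ be an interval with $j-i\leq p+1$. Then $v(c_{i,j})=-r_{i,j}$, and
\[
v(f_{\nu,i,j})\geq-r_{i,j}-(\nu-1)r'_{i,j}\qquad\text{for all }\nu\geq1.
\]
\end{proposition}

\begin{proof}
Put $r=r_{i,j}$, $r'=r'_{i,j}$ and $\gamma=\max(r',-v(c_{i,j}))$. We use
induction on $j-i$. A proper subinterval $(l,m)$ has
$r'_{l,m}<r_{l,m}\leq r'$, so the induction hypothesis and \eqref{eq:FtoU} give
\begin{equation}\label{eq:IH}
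v(c_{l,m})\geq-r',\qquad w_{r'}(f_{l,m})\geq0,\qquad w_{r'}(u_{l,m})\geq0.
\end{equation}
If $j-i=1$, there are no proper subintervals, and the argument below applies as
it stands.

\medskip\noindent
\emph{Step 1. For all $\nu\geq1$,}
\begin{equation}\label{eq:bound}
v(f_{\nu,i,j})\geq-\gamma-(\nu-1)r'.
\end{equation}
The $(i,j)$ entry of the right-hand side of \eqref{eq:ode} is
\[
\sum_{i\leq l<m\leq j}\bigl((U^{-1})_{i,l}\bigr)^p\,\tau(c_{l,m})\,u_{m,j}.
\]
Since $l<j$ and $m>i$, the two outer factors are polynomials over
$\mathbb{F}_p$ in entries of $U$ indexed by proper subintervals. So they have
$w_{r'}\geq0$ by \eqref{eq:IH}. Since $c_{l,m}\in L'_{i,j}$, Lemma
\ref{lem:radius}\ref{rad1} gives
$w_{r'}(\tau(c_{l,m}))\geq v(c_{l,m})\geq-\gamma$. As $w_{r'}((1+X)^{-1})=0$, we
obtain $w_{r'}(df_{i,j}/dX)\geq-\gamma$. This is \eqref{eq:bound} for
$p\nmid\nu$.

For $p\mid\nu$, take the partition in Lemma \ref{lem:partition}. If it has one
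part, then $\mu_{i,j}\leq\gamma$. Otherwise its parts are proper subintervals,
and $\mu_{i,j}\leq pr'$ by \eqref{eq:IH}. In both cases
$\mu_{i,j}\leq\gamma+(p-1)r'$. Now \eqref{eq:bound} follows from
$F_\nu\in\mathcal{A}$ and $\nu\geq p$.

\medskip\noindent
\emph{Step 2. We have $\gamma\geq r$.}
By \eqref{eq:IH}, \eqref{eq:bound} and \eqref{eq:FtoU}, we have
$w_\gamma(u_{l,m})\geq0$ for all subintervals, including $(i,j)$ itself. Since
$\tau(\Theta)=U\Theta$, the corresponding series $\tau(\theta_{l,m})$ are
$\gamma$-bounded. So are the elements of $\tau(K)$. These $\theta_{l,m}$
generate $L_{i,j}$ as a $K$-algebra, so Lemma \ref{lem:radius}\ref{rad2} gives
$\gamma\geq r$. As $r>r'$ by Lemma \ref{lem:strict}, it follows that
$\gamma=-v(c_{i,j})$.

\medskip\noindent
\emph{Step 3. We have $\gamma\leq r$.}
Let $w=w_r(u_{i,j})$. Lemma \ref{lem:radius}\ref{rad1} for $L_{i,j}$ shows that
$w>-\infty$. The coefficient of $X$ in $u_{i,j}$ is $c_{i,j}$, so
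$w\leq r-\gamma\leq0$. By \eqref{eq:frob},
\[
u_{i,j}^p=u_{i,j}-f_{i,j}-\sum_{i<l<j}u_{i,l}^pf_{l,j}.
\]
Here $w_r(f_{i,j})\geq r-\gamma$ by \eqref{eq:bound}, and the sum has
$w_r\geq0$ by \eqref{eq:IH}. Hence $pw\geq w$. Thus $0\leq w\leq r-\gamma$.

\medskip
So $-v(c_{i,j})=\gamma=r$, and \eqref{eq:bound} is the asserted inequality.
\end{proof}

\section{The Matrix $S_R$ in the Case $j-i\leq p+1$}\label{sec:SR}

We first recall the objects in \eqref{eq:main}. Let $q=p^N$ with $N\geq1$, and
let $R$ be a positive integer prime to $p$. Let $K_R=k((t_R^{-1}))$, with
$v_{K_R}(t_R)=-1$, and embed $K$ in $K_R$ over $k$ by
\[
t=t_R^q(1+\varepsilon),\qquad
\varepsilon=(1+t_R^{-R})^{1/R}-1=R^{-1}t_R^{-R}+\cdots.
\]
This extension has degree $q$. It is generated by $T=t_R^R$, whose valuation is
prime to $q$, and $T^q+T^{q-1}=t^R$. So $K_R$ and $t_R$ are those of
\cite[Section 3]{Im2}. Let $\iota_R:K\to K_R$ be the isomorphism with
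$t\mapsto t_R$ and $x\mapsto x^{1/q}$ for $x\in k$, extended to separable
closures. It satisfies $v_{K_R}(\iota_R(x))=v(x)$.

\begin{definition}[{\cite[Definitions 4.7, 4.10 and 5.4]{Im2}}]
Put $A_R=\iota_R(A)$, $W_{R,0}=I$ and
$W_{R,e}=A_R^{(p^{e-1})}\cdots A_R^{(p)}A_R$ for $e\geq1$. Let
$A^{[1]}=R^{-1}t_R^{-R}\,\iota_R(\partial A)^{(q)}$; this matrix is obtained
from $A$ by keeping only the term $\nu=1$ in each expansion
$t^m=t_R^{qm}\sum_\nu\binom{m/R}{\nu}t_R^{-\nu R}$. Define
$S_R=(s_{R,i,j})$ and $S_R^{[1]}=(s^{[1]}_{R,i,j})$ by
\[
S_R=\bigl(W_{R,N}^{(p)}\bigr)^{-1}A\,W_{R,N-1}^{(p)}-I,\qquad
S_R^{[1]}=\bigl(W_{R,N}^{(p)}\bigr)^{-1}A^{[1]}\,W_{R,N-1}^{(p)}.
\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $L/K$, $A$ and $\Theta$ be as in Section \ref{sec:matrices}, and let
$q=p^N>(n-1)m_A[L:K]$. Let $1\leq i<j\leq n$ with $j-i\leq p+1$. Then, for every
integer $R>qr'_{i,j}$ prime to $p$,
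\[
v_{K_R}(s_{R,i,j})=v_{K_R}\bigl(s^{[1]}_{R,i,j}\bigr)=-qr_{i,j}+R.
\]
\end{theorem}

\begin{proof}
Put $\kappa(x)=\iota_R(x)^q$ and $Z=\iota_R(\Theta^{(p)})$. The homomorphism
$\kappa$ fixes $k$, and it satisfies $t=\kappa(t)(1+\varepsilon)$ and
$v_{K_R}(\kappa(x))=qv(x)$. Hence, if we apply $\kappa$ to the coefficients of
the polynomial $\tau(A)$ and set $X=\varepsilon$, we recover $A$. Since
$A=(\Theta^{(p)})^{-1}\Theta$, the products $W_{R,e}$ telescope, and
\[
\bigl(W_{R,N}^{(p)}\bigr)^{-1}=Z^{-1}\kappa(\Theta^{(p)}),\qquad
W_{R,N-1}^{(p)}=\kappa(\Theta)^{-1}Z.
\]
Together with $\Theta^{(p)}\tau(A)\Theta^{-1}=I+F$, this gives
\[
S_R=Z^{-1}\Bigl(\sum_{\nu\geq1}\kappa(F_\nu)\varepsilon^\nu\Bigr)Z,\qquad
S_R^{[1]}=Z^{-1}\bigl(R^{-1}t_R^{-R}\kappa(C)\bigr)Z.
\]

Let $B$ be either of the two matrices in parentheses, and let $(l,m)$ be a
subinterval of $(i,j)$. By Proposition \ref{prop:key},
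\[
v_{K_R}\bigl(\kappa(f_{\nu,l,m})\varepsilon^\nu\bigr)
\geq R-qr_{l,m}+(\nu-1)(R-qr'_{l,m}),
\]
with equality for $\nu=1$. As $R>qr'_{i,j}\geq qr'_{l,m}$, we get
$v_{K_R}(b_{l,m})=R-qr_{l,m}$ for both choices of $B$. Now
\[
(Z^{-1}BZ)_{i,j}=\sum_{i\leq l<m\leq j}(Z^{-1})_{i,l}\,b_{l,m}\,z_{m,j}.
\]
Since $\Theta^{(p)}$ and its inverse lie in $\mathcal{A}$, \eqref{eq:mu} shows
that the product of the two outer factors has valuation at least $-(n-1)m_A$.
So every term other than $b_{i,j}$ has valuation at least
$R-qr'_{i,j}-(n-1)m_A$. By Lemma \ref{lem:strict} and the choice of $q$, this
exceeds $R-qr_{i,j}=v_{K_R}(b_{i,j})$.
\end{proof}

\begin{corollary}[{\cite[Corollary 6.4]{Im2}}]
If $j-i\leq p+1$, then $r_{i,j}\leq\mu_{i,j}$. Equality holds exactly when the
$(i,j)$ entry of $A^{-1}\partial A$ has valuation $-\mu_{i,j}$.
\end{corollary}

\begin{proof}
Combine Proposition \ref{prop:key} with Lemma \ref{lem:size}.
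\end{proof}

\begin{remark}
Theorem \ref{thm:main} contains \cite[Theorem 6.3]{Im2}, which is also stated
for algebraically closed $k$. The condition on $N$ there amounts to
\[
q>[L:K]\bigl(n([L:K]+1)m_A+p\bigr),
\]
which implies ours. For $j-i\geq2$, the condition on $R$ there is
$R>qr'_{i,j}+(j-i)m_{A,i,j}$, where $m_{A,i,j}>0$ is the analogue of $m_A$ for
the block with indices $i,\dots,j$. For $j-i=1$, Theorem \ref{thm:main} allows
every positive $R$ prime to $p$.
\end{remark}

\begin{example}
Let $n=3$, and suppose that the degrees $m_1$ of $a_{1,2}$ and $m_2$ of
$a_{2,3}$ are different. We have
\[
c_{1,3}=(\partial a_{1,3}-a_{1,2}\,\partial a_{2,3})
+\theta_{1,2}\,\partial a_{2,3}-\theta_{2,3}\,\partial a_{1,2}.
\]
The first term lies in $K$, and the other two have distinct non-integral
valuations. Proposition \ref{prop:key} gives
\[
r_{1,3}=\max\Bigl(\deg(\partial a_{1,3}-a_{1,2}\,\partial a_{2,3}),\
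\frac{m_1}{p}+m_2,\ m_1+\frac{m_2}{p}\Bigr).
\]
Compare the calculation for $n=3$ in \cite[Section 6]{Im2}.
\end{example}

\end{document}
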